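\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{A test of the sign of $\Delta_{31}$ for every CP phase, with neutrinos only and a single baseline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matter effect in $\nu_\mu\to\nu_e$ oscillations depends on the sign of $\Delta_{31}$, but the CP violating phase can imitate it. We show that one detector and a beam of {\it neutrinos only} suffice to separate the two. In vacuum, the probabilities at five suitably chosen energies obey an exact linear relation, close to $7P_2+2P_5=3(P_1+P_3+P_4)$. We prove, for exact three flavor evolution in uniform matter, that this relation is violated in the direction given by the sign of $\Delta_{31}$. This holds for every CP phase, for a wide range of mixing angles containing the measured ones, and for every baseline up to 1300 km, however short. The test compares two event counts. It needs the magnitudes of the mass splittings, but not the values of the mixing angles, the density, the overall normalization or a common background fraction. The exposure it requires is optimal up to a constant factor among all appearance experiments with the same baseline and energy threshold, including those with antineutrinos.
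\end{abstract}
\maketitle

Three flavor oscillations are described by the splittings $\Delta_{ij}=m_i^2-m_j^2$, the angles $\omega=\theta_{12}$, $\phi=\theta_{13}$, $\psi=\theta_{23}$ and a phase $\delta$. Present data give $\Delta_{21}\simeq7.5\times10^{-5}$ eV$^2$, $|\Delta_{31}|\simeq2.5\times10^{-3}$ eV$^2$, $\sin^2\omega\simeq0.31$, $\sin^2\phi\simeq0.022$ and $\psi$ near $\pi/4$. A recent global fit prefers positive $\Delta_{31}$ by 3.9 standard deviations, but by only 1.0 if atmospheric and JUNO data are left out \cite{global}. It is therefore useful to have an accelerator observable which gives the sign without a fit to the other parameters.

Narayan and Uma Sankar \cite{ns} proposed to isolate the matter effect \cite{wolf} with a neutrino beam alone, by comparing the numbers of electron events below and above an energy cut. For a baseline of 730 km, they estimated that an experiment which can detect $\phi=\phi_0$ finds the sign if $\phi\geq2\phi_0$. Their calculation sets $\Delta_{21}=0$. For $\Delta_{21}\neq0$, a change of $\delta$ can compensate a change of sign \cite{mn,bmw}, and this degeneracy is known to resist spectral analysis \cite{mu}.

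Several remedies have been found since. Neutrinos alone suffice if two baselines with equal $L/E$ are compared \cite{two}, or if the baseline is close to 7500 km \cite{magic} or 2540 km \cite{bimagic}. A short baseline can be used if the CP and T conjugate channels are also measured \cite{schwetz}. The closest work to ours uses several energies at one baseline, with wide band beams \cite{diwan,barger} or monochromatic electron capture beams \cite{ec,hybrid,orme}. Its conclusions on the sign come from numerical fits for particular setups. For example, Ref.~\cite{hybrid} resolves the sign for all $\delta$ at 1050 km with neutrinos only, while Ref.~\cite{barger} finds poor sensitivity below 1000 km even with antineutrinos.

In this letter we keep the two neutrino counts of Ref.~\cite{ns}, but interleave their energies so that all vacuum effects cancel exactly. We prove that the sign of what remains is the sign of $\Delta_{31}$, with all orders in $\phi$, $\Delta_{21}$ and the matter term bounded. To our knowledge, this is the first single baseline, neutrino only test which is shown to work for every $\delta$ with no lower limit on the baseline.

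Let $\sigma=\pm1$ be the sign of $\Delta_{31}$. The experiment is designed for a value $D$ of the large splitting, and we allow a mismatch $\epsilon$ by writing $|\Delta_{31}+\Delta_{32}|/2=(1+\epsilon)D$. For constant electron density $N_e$, define
\begin{equation}
x=\frac{DL}{4E},\qquad \alpha=\frac{\Delta_{21}}{D},\qquad y=\alpha x,\qquad
a=\sigma\frac{G_FN_eL}{\sqrt2},\qquad X=\sin\psi\sin2\phi .
\end{equation}
Numerically $|a|=0.96\times10^{-4}\rho L$, with $\rho$ in gm/cc and $L$ in km. We choose the five energies at which
\begin{equation}
x_j=(2j-1)\pi/4,\qquad j=1,\dots,5 .
\end{equation}
For $L=1300$ km they are 5.2, 1.75, 1.05, 0.75 and 0.58 GeV. With $\eta=\pi\alpha/2$, $k=1+2\cos2\eta$ and $k'=k/\cos\eta$, we give them the weights
\begin{equation}
(w_1,\dots,w_5)=\big(-k',\;kk'-2,\;2k-kk',\;k'-2k,\;2\big).
\label{eq:w}
\end{equation}
For $\alpha=0$ these reduce to $w^0=(-3,7,-3,-3,2)$. For any function $Q$ of the energy we write
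\begin{equation}
W[Q]=\sum_jw_jQ_j,\qquad
\|Q\|_+^2=\sum_{j=2,5}|w_j||Q_j|^2,\qquad
\|Q\|_-^2=\sum_{j=1,3,4}|w_j||Q_j|^2,
\end{equation}
and $W_0$ is the same sum as $W$ with the weights $w^0$. Let ${\cal A}$ be the exact $\nu_\mu\to\nu_e$ amplitude, $P=|{\cal A}|^2$, and $Z=\|{\cal A}\|_+-\|{\cal A}\|_-$. Note that $Z$ has the sign of $W[P]$.

We consider the region $X>0$, $\phi<\pi/4$ and
\begin{equation}
0\leq\alpha\leq0.031,\quad \sin^22\phi\leq0.1,\quad
4\alpha\cos\psi\leq\sin\phi\sin\psi,\quad |a|\leq0.36,\quad|\epsilon|\leq0.01 .
\label{eq:C}
\end{equation}
There is no condition on $\delta$ or $\omega$. For the measured $\alpha$ and $\phi$, the third condition means $\sin^2\psi\gtrsim0.40$. The fourth allows all baselines up to 1300 km at $\rho=2.85$ gm/cc. The setting of Ref.~\cite{ns} is the special case $\alpha=0$. We shall establish three statements.
\begin{enumerate}
\item
In vacuum, with $\epsilon=0$, $W[P]=0$ for all mixing angles, all $\delta$ and both signs of $\Delta_{31}$.
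\item
In the region (\ref{eq:C}), whenever $\Lambda\equiv|a|(0.6-|a|)-12|\epsilon|$ is positive,
\begin{equation}
\sigma Z\geq X\Lambda/2 .
\label{eq:main}
\end{equation}
In particular, for $\epsilon=0$, {\it $W[P]$ has the sign of $\Delta_{31}$ for every $a\neq0$ and every $\delta$}.
\item
For $\epsilon=0$, the test below reaches a given small error probability with the least possible exposure, up to a constant factor. Equations (\ref{eq:up}) and (\ref{eq:low}) make this precise.
\end{enumerate}

The procedure is the following. By exposure we mean the expected number of signal events if $P$ were equal to one. Divide a total exposure ${\cal N}$ among the five energies in proportion to $|w_j|$. Let $N_+$ be the number of electron events at the second and fifth energies, and $N_-$ the number at the other three. Declare $\Delta_{31}$ positive if $N_+>N_-$, and negative otherwise. Since $\sum w_j=0$, a background equal to a common fraction $\beta$ of the exposure adds equally to the means of the two counts.

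We first derive statement 1. Take as basis the normalized projection of $\nu_e$ on the $\nu_1\nu_2$ plane, the state orthogonal to it in that plane, and $\nu_3$. With $s=\sin\phi$ and $c=\cos\phi$, we have $\nu_e=(c,0,s)$ and $\nu_\mu=\mu_2(0,1,0)+\mu_3(-s,0,c)$. Here $|\mu_2|=\cos\psi$, $|\mu_3|=\sin\psi$, and $\delta$ enters only through the phase of $\mu_2/\mu_3$. Up to a multiple of the identity, the Hamiltonian times $L$ is
\begin{equation}
H=\begin{pmatrix}0&my&\kappa\\ my&-2q&0\\ \kappa&0&2v\end{pmatrix},\qquad
\begin{aligned}
&m=\sin2\omega,\quad n=-\sigma\cos2\omega,\quad \kappa=a\sin2\phi,\\
&q=ny+ac^2,\quad v=\lambda x-a\cos2\phi,\quad \lambda=1+\epsilon-\alpha n/2 .
\end{aligned}
\end{equation}
For $\sigma=-1$ we have reversed the signs of the Hamiltonian and of the second basis vector, and conjugated $\mu_{2,3}$. This leaves $P$ unchanged. With $S=e^{-iH}$, which is symmetric, and $b=\mu_3sc$, so that $|b|=X/2$,
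\begin{equation}
{\cal A}=b(S_{33}-S_{11})+\mu_3\cos2\phi\,S_{13}+\mu_2(cS_{12}+sS_{32}).
\label{eq:A}
\end{equation}
For $a=\epsilon=0$ the matrix $H$ is block diagonal, and up to a phase
\begin{equation}
{\cal A}=b\,(e^{-2ix}+K),\qquad K=tY-\cos y,\qquad Y=\frac{\sin y}{\alpha},
\label{eq:vac}
\end{equation}
where $t=i\alpha(n-mc\mu_2/b)$. The cases $\alpha=0$ and $b=0$ are understood as limits.

At our five energies $e^{-2ix}=-i\chi$, with $\chi_j=(-1)^{j-1}$. Hence $P$ is a linear combination of $1$, $e^{\pm2iy}$ and $\chi\sin y$. The weights are the coefficients of
\[
\Pi(z)=\sum_jw_jz^{j-1}=(z-1)(z^2-2z\cos2\eta+1)(2z+k').
\]
Since $y_j=(j-\frac12)\eta$, the roots $1$ and $e^{\pm2i\eta}$ give $W[1]=W[e^{\pm2iy}]=0$. Moreover $W[\chi e^{iy}]=e^{i\eta/2}\Pi(-e^{i\eta})$ is a real multiple of $k'e^{2i\eta}-2e^{3i\eta}$. This is real, because $k'\sin2\eta=2\sin3\eta$. So for {\it any} complex $t$,
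\begin{equation}
W[1]=W[|K|^2]=W[\chi Y]=0,
\label{eq:null}
\end{equation}
and statement 1 follows.

To prove statement 2, we bring the amplitude in matter to a form like Eq.~(\ref{eq:vac}), with an error proportional to $a$. Define $f(z)=\sin z/z$, $\gamma=\lambda-1$ and
\begin{equation}
p=\frac{a\cos2\phi}{\lambda},\qquad u=x-p,\qquad F=\frac xu\,(e^{-2iu}-1),\qquad
J=F+1=e^{-2iu}+\frac{pF}{x}.
\label{eq:F}
\end{equation}
Thus $v=\lambda u$. The function $F$ has the form of the familiar leading order amplitude in matter \cite{series}. In the region (\ref{eq:C}) we have
\[
|\gamma|\leq0.0255,\quad 0.925|a|\leq|p|\leq1.0262|a|<0.3695,\quad s^2\leq0.0257,\quad
y\leq0.2192,\quad\kappa^2\leq0.036|a|,
\]
and $c|\mu_2|y\leq|b|x/4$. We claim that there are constants $t$ and $g$, with $|t|\leq0.252$ and $|g|\leq0.0013|a|$, such that
\begin{equation}
\left|e^{2i\gamma u}{\cal A}/b-B\right|_j\leq|a|d_j,\qquad
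B=J+e^{2i\epsilon x}(K+gx^2),
\label{eq:normal}
\end{equation}
where $K=tY-\cos y$ and $d=(0.023,\,0.044,\,0.047,\,0.058,\,0.076)$.

Expand $S$ in a Dyson series in the off-diagonal entries of $H$. A term with $l$ insertions is a product of these entries times the integral of a phase over a simplex of volume $1/l!$. Any set of terms is therefore bounded by the same set in the exponential of the matrix with zero diagonal and entries $y,|\kappa|$ in place of $my,\kappa$. With $r^2=\kappa^2+y^2<0.062$, the $11$, $12$, $13$, $32$ and $33$ elements of that exponential are
\[
\cosh r,\quad y\frac{\sinh r}r,\quad|\kappa|\frac{\sinh r}r,\quad
|\kappa|y\frac{\cosh r-1}{r^2},\quad1+\kappa^2\frac{\cosh r-1}{r^2}.
\]
The terms of $S_{13}$, $S_{11}$, $S_{33}$ and $S_{12}$ which contain both $\kappa$ and $my$ are thus at most $1.01$ times $|\kappa|y^2/6$, $\kappa^2y^2/12$, $\kappa^2y^2/24$ and $\kappa^2y/6$, respectively. They contribute at most $|a|(0.35y^2+0.00152x)$ to ${\cal A}/b$.

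The leading term of $S_{32}$ is $\kappa my$ times the second divided difference of $e^{-iz}$ at $z=-2q,0,2v$. This difference is bounded both by $1/2$ and by $(1+1/v)/[2(v+q)]$, where $v\geq0.9745x-0.36$ and $v+q\geq0.9745x-0.01$. The higher terms add at most $0.0026|\kappa|y$. Using the first bound for $j=1$ and the second otherwise, we get $x|S_{32}|\leq0.8|\kappa|y$. The contribution to ${\cal A}/b$ is at most $0.4s^2|a|\leq0.0103|a|$.

The remaining terms belong to two-level problems and can be summed. They contribute
\begin{equation}
-2i\lambda x\,e^{-iv}f\big(\sqrt{v^2+\kappa^2}\big)+(1-U_{11})+\frac{c\mu_2}{b}\,U_{12}
\label{eq:three}
\end{equation}
to ${\cal A}/b$, where $U$ is $S$ computed with the entries $\kappa$ removed. We multiply by $e^{2i\gamma u}$ and treat the three terms in turn.

(i) Replacing $f(\sqrt{v^2+\kappa^2})$ by $f(v)$ costs at most $\lambda x\kappa^2\sup_{z\geq v}|f'(z)|/z$. Since $|f'(z)|\leq\min(z/3,\,1/2,\,\sqrt{1+z^2}/z^2)$, this is at most $|a|(0.0097,\,0.0226,\,0.0126,\,0.0084,\,0.0063)$ at the five energies. The first term then equals $F-2i\gamma x\int_0^1e^{2i\gamma u\tau}d\tau$. Replacing $u$ by $x$ in the integral costs at most $2\gamma^2|p|x\leq0.00134|a|x$, and gives $J-e^{2i\gamma x}$.

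(ii) Setting $a=0$ in $U_{11}$ changes its Dyson term of order $2l$ by at most $2l|a|y^{2l}/(2l+1)!$. The total change is at most $0.34|a|y^2$. Next, $|1-U_{11}|\leq\cosh y-1$, so replacing $e^{2i\gamma u}$ by $e^{2i\gamma x}$ costs at most $0.03|a|y^2$. The second term becomes $e^{2i\gamma x}-e^{2i\epsilon x}(\cos y-in\sin y)$.

(iii) Put $a'=ac^2$. The third term is exactly $t_0xe^{2i\epsilon x}f(R)$, where $R^2=y^2+a'^2+2a'ny$ and $t_0$ is a constant with $|t_0|\leq m/4$. On $0\leq z\leq0.34$, the function $f(\sqrt z)$ has initial slope $-1/6$ and second derivative between $0$ and $1/60$. Therefore
\[
|f(R)-f(y)f(a')+a'ny/3|\leq a^2y^2/36+0.0114|an|y .
\]
Since $2m|n|\leq1$, the resulting error is at most $0.000062|a|x^2$.

Adding the three terms gives $B$, with $t=i\alpha n+t_0f(a')$ and $g=-t_0a'\alpha n/3$. These satisfy $|t|\leq(\alpha^2+1/16)^{1/2}$ and $|g|\leq\alpha|a|/24$. The errors add up to less than $|a|d_j$, which proves Eq.~(\ref{eq:normal}). Since $\|d\|_++\|d\|_-<0.3$, the triangle inequality gives
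\begin{equation}
\frac{\sigma Z}{|b|}\geq\frac{\sigma W[|B|^2]}{\|B\|_++\|B\|_-}-0.3|a| .
\label{eq:Z}
\end{equation}

We now bound the numerator. Each $|w_j|$ is nonincreasing in $\alpha$, and evaluation at $\alpha=0.031$ gives $|w_j-w^0_j|\leq(0.006,\,0.047,\,0.028,\,0.014,\,0)$. So the sums $\sum|w_j-w_j^0|x_j^l$ are at most $0.095$, $0.31$, $1.12$ for $l=0,1,2$. The sums $\sum|w^0_j|x_j^l$ are at most $61.3$, $277.6$, $1480$, $8665$, $53700$ for $l=1,\dots,5$. Also,
\[
W_0[1]=W_0[x]=W_0[x^2]=W_0[\chi x]=0,\quad W_0[\chi]=-8,\quad
W_0[\chi x^2]=\tfrac{21}{2}\pi^2,\quad W_0[x^3]=\tfrac{15}4\pi^3 .
\]
At the five energies $|F|\leq2.4$ and $|J|\leq1+0.89/x$. The function $K_2=K+1-tx$ obeys $|K_2|\leq y^2(\frac12+0.042x)$. By Eq.~(\ref{eq:null}),
\begin{align}
W[|B|^2]&=W[|F|^2]+T_1+T_2+T_3+T_4,\label{eq:split}\\
T_1&=2\,{\rm Re}\big(t\,W[J^*Y]\big),\qquad T_2=2W[(1-\cos y)\,{\rm Re}\,J],\nonumber\\
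T_3&=2\,{\rm Re}\big(g\,W[x^2(J+K)^*]\big)+|g|^2W[x^4],\nonumber\\
T_4&=2\,{\rm Re}\,W[J^*(e^{2i\epsilon x}-1)(K+gx^2)].\nonumber
\end{align}

The first term carries the signal. We have $|F|^2=4x^2f(u)^2=2(x/u)^2(1-\chi\sin2p)$. This equals $2$ at $p=0$, and its derivative in $p$ has modulus $8x^2|ff'|\leq11.4$. So $W[|F|^2]$ differs from $W_0[|F|^2]$ by at most $1.1|p|$. The elementary function $G(p)=W_0[|F|^2]/p$ takes the following values, rounded down:
\[
\begin{array}{c|cccccc}
p&-0.37&-0.25&-0.125&0&0.185&0.37\\ \hline
G&14.30&17.33&20.78&24.49&30.38&36.54
\end{array}
\]
From $f(u)^2=\int_{-1}^1(1-|\tau|)e^{2iu\tau}d\tau$ we get $|(f^2)'''|\leq0.8$, and so $|G''|\leq\frac43(277.6)(0.8)<300$. Linear interpolation in the table is thus in error by less than $0.6$ for $p<0$ and $1.3$ for $p>0$. Hence
\begin{equation}
G\geq22.9-25|p|\quad(p<0),\qquad G\geq23.1+32p\quad(p>0).
\label{eq:G}
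\end{equation}

The main dependence on $\delta$ is in $T_1$. Equations (\ref{eq:null}) and (\ref{eq:F}) give $W[JY]=pW[Ff(y)]$, so this term too is proportional to $p$. Using $|1-f(y)|\leq y^2/6$, we find $|T_1|\leq|p|(0.504|W_0[F]|+0.17)$. Further,
\[
W_0[F]=ie^{2ip}\,[8+p(I_1+I_2)]+p(I_1-I_2),\qquad
I_1=\frac3{u_1}+\frac3{u_3}-\frac2{u_5},\quad I_2=\frac7{u_2}-\frac3{u_4}.
\]
For $p<0$, both $I_1$ and $I_2$ exceed $2$ and their sum is below $8$, so $|W_0[F]|\leq8-4|p|$. For $p>0$, both lie between $0$ and $8$, so $|W_0[F]|\leq8+16p<14$.

In $T_2$ we use ${\rm Re}\,J=\chi\sin2p+p\,{\rm Re}\,F/x$. The first part contributes with the sign of $p$. Indeed, $1-\cos y$ is within $1\%$ of $y^2/2$, and the positive terms of $W[\chi x^2]$ exceed twice the negative ones. The second part gives $\sigma T_2\geq-2.4(61.3)\alpha^2|p|\geq-0.15|p|$.

For the last two terms, Eq.~(\ref{eq:F}) gives $W_0[xJ]=pW_0[F]$ and $W_0[x^2J]=-ie^{2ip}W_0[\chi x^2]+p^2W_0[F]$. It follows that $|W_0[x^2J]|\leq105.6$, $|W[x^2J]|\leq107$ and $|W[xJ]|\leq5.6$. In $W[x^2(J+K)]$, the contributions of $J$, $tx-1$, $K_2$ and $w-w^0$ are at most $105.6$, $29.4$, $6.4$ and $4.4$. Therefore $|T_3|\leq0.385|a|\leq0.42|p|$. Finally,
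\[
\big|(e^{2i\epsilon x}-1)(K+gx^2)-2i\epsilon x(tx-1)\big|
\leq2\epsilon^2x^2|K|+2|\epsilon|x\,(|K_2|+|g|x^2)\leq|\epsilon|(0.02x^2+0.0076x^3).
\]
So $|T_4|\leq[4(0.252\times107+5.6)+40]|\epsilon|\leq175|\epsilon|$. Since $p$ has the sign $\sigma$, we can collect these bounds as
\begin{equation}
\sigma W[|B|^2]+175|\epsilon|\geq
\begin{cases}|p|(17-23|p|),&\sigma=-1,\\ 17.2\,p,&\sigma=+1.\end{cases}
\label{eq:num}
\end{equation}

For the denominator of Eq.~(\ref{eq:Z}), we use $|B|\leq|F|+0.28x$ and $\|x\|_\pm\leq15\pi/4$. If $p<0$, then $x/u<1$ and $\sum|w^0_j||F_j|^2\leq36+4\sin2p\leq36$. If $p>0$, then $|F_1|\leq\pi/2$ and $(x/u)^2\leq1.408$ for $j\geq2$, so the sum is at most $7.41+1.408(30+10\sin2p)\leq59.2$. By the Cauchy--Schwarz inequality, the denominator is at most $15.1$ for $\sigma=-1$ and $17.5$ for $\sigma=+1$.

The right side of Eq.~(\ref{eq:num}) increases with $|p|$ in the allowed range, so we may replace $|p|$ by $0.925|a|$. The resulting bound on the numerator is positive when $\Lambda>0$. Equation (\ref{eq:Z}) now gives
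\[
\frac{\sigma Z}{|b|}\geq|a|(0.74-1.31|a|)-11.6|\epsilon|\quad(\sigma=-1),\qquad
\frac{\sigma Z}{|b|}\geq0.6|a|-10|\epsilon|\quad(\sigma=+1).
\]
Both expressions are at least $\Lambda$ for $|a|\leq0.36$. This proves statement 2.

We next consider how many events the test needs. Let $N,N'$ be independent Poisson counts with means $M>M'$. Markov's inequality applied to $(M/M')^{(N'-N)/2}$ gives the Chernoff bound ${\rm Prob}(N\leq N')\leq\exp[-(\sqrt M-\sqrt{M'})^2]$. In our case the means are
\[
M_\pm={\cal N}\Big(\|{\cal A}\|_\pm^2\Big/\sum|w_j|+\beta/2\Big),\qquad \sum|w_j|\leq18 .
\]
Since $|F_1|\geq1.24$, Eq.~(\ref{eq:normal}) gives $|{\cal A}_1|\geq1.01|b|$, and so $\|{\cal A}\|_-\geq0.87X$. It follows that $|\sqrt{M_+}-\sqrt{M_-}|\geq\sqrt{{\cal N}/18}\,|Z|/(1+7\sqrt\beta/X)$. For every $\delta$ and both signs, therefore,
\begin{equation}
{\rm Prob(wrong\ sign)}\leq\exp\left[-\frac{{\cal N}X^4\Lambda^2}{72\,(X+7\sqrt\beta)^2}\right].
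\label{eq:up}
\end{equation}

For the converse, set $\epsilon=0$ and assume $|\tan2\omega|\cot\psi\geq\sin\phi$, which the measured angles satisfy. Consider any electron appearance experiment with the same $L$, ${\cal N}$ and $\beta$, and with $x\leq9\pi/4$. It may use any spectra of neutrinos and antineutrinos, and it may know everything except $\delta$ and $\sigma$.

For each $\sigma$, choose $\delta$ so that $m\,{\rm Re}(\mu_2/\mu_3)=sn$ and ${\rm Im}(\mu_2/\mu_3)\geq0$. Then $t$ in Eq.~(\ref{eq:vac}) is the same for the two signs, and the vacuum probabilities coincide at all energies. They coincide for antineutrinos too, since these correspond to $x\to-x$. Along the path the vacuum amplitude is at most $|b|(2+0.252x)\leq1.9X$. By Duhamel's formula, matter changes the amplitude by at most $3.8|a|X$. The two values of $\sqrt P$ thus differ by at most $7.6|a|X$, and neither exceeds $3.3X$. The two values of $\sqrt{P+\beta}$ then have a squared difference of at most $630a^2X^4/(10X^2+\beta)$.

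Le Cam's inequality \cite{tsy} states that any rule for choosing between two distributions errs, for one of them, with probability at least a quarter of their squared Hellinger affinity. For independent Poisson counts the squared affinity is $\exp[-\sum(\sqrt M-\sqrt{M'})^2]$. Hence, for one of our two parameter points, any analysis of any such experiment has
\begin{equation}
{\rm Prob(wrong\ sign)}\geq\frac14\exp\left[-\frac{630\,{\cal N}X^4a^2}{10X^2+\beta}\right].
\label{eq:low}
\end{equation}
For $\epsilon=0$ we have $\Lambda\geq0.24|a|$. Both exponents are then within absolute constant factors of ${\cal N}X^4a^2/(X^2+\beta)$, which proves statement 3.

This also gives the baseline dependence of the rule $\phi\geq2\phi_0$ of Ref.~\cite{ns}. When the background dominates and $\psi$ is near $\pi/4$, the reach in $\phi$ is set by ${\cal N}\phi_0^4\sim\beta$. Within the region (\ref{eq:C}), the threshold for finding the sign for all $\delta$ is then $\phi_0/\sqrt{|a|}$, up to a constant factor.

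The test is stable when the five lines have a small known width. Take $\epsilon=0$. By Eq.~(\ref{eq:vac}), all vacuum probabilities lie in the span of four fixed functions, which at the $x_j$ reduce to $2-\alpha^2Y^2$, $Y^2$, $Y\cos y$ and $\chi Y$. These vectors are independent, since a nontrivial combination of the first three functions has at most two zeros in our range, while $\chi Y$ changes sign four times. The weights can therefore be adjusted continuously so that statement 1 remains exact. By Duhamel's formula, $P-P_{\rm vac}$ and its derivative in $x$ are uniformly of order $|a|X^2$, while for sharp lines $\sigma W[P]\geq0.1|a|X^2$. The sign is thus preserved up to a width which does not depend on the baseline.

The test is also stable under small variations of the density. Let $a(\tau)$, $0\leq\tau\leq1$, have mean $a$ and fractional rms deviation $\zeta$. Rephase $\nu_e$ by the angle $\vartheta(\tau)$ of zero mean with $\vartheta'=2[a(\tau)-a]$. The Hamiltonian then differs from $H$ in norm by at most $|\vartheta|\,x\,(\lambda^2\sin^22\phi+\alpha^2)^{1/2}\leq0.33x|\vartheta|$. Wirtinger's inequality gives $\int|\vartheta|d\tau\leq|a|\zeta/\pi$. So the right side of Eq.~(\ref{eq:main}) is reduced by at most $2.5|a|\zeta$.

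Since the results hold for every $\delta$, they apply equally to $\nu_e\to\nu_\mu$. This is the channel of electron capture beams \cite{ec}, which are monochromatic and have no antineutrino mode.

Our bounds are worst case guarantees, and their constants are far from sharp. At 730 km, with the measured angles, they tolerate either $|\epsilon|<0.6\%$ or $\zeta<1.5\%$. For $\epsilon=\beta=0$ they ensure an error probability of $10^{-3}$ at ${\cal N}\simeq2\times10^6$. The relative exposures at the five energies, and any energy dependence of the background fraction, must be known. We have not simulated a detector, and we do not claim a better practical reach than a full fit at a planned facility.

In conclusion, we found an exact relation among five vacuum appearance probabilities, and proved that matter violates it with the sign of $\Delta_{31}$. Two electron counts from a neutrino beam in one detector then give this sign for every CP phase and every baseline up to 1300 km, without a fit to the mixing angles or the density. Antineutrino running at the same baseline and energy threshold can lower the worst case exposure by no more than a constant factor.

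\end{document}
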